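\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\Pie}{Pie}
\DeclareMathOperator{\Per}{Per}

\begin{document}

\title[Quantum Pieri and quantum to classical]{The equivariant quantum
Pieri rule and the quantum to classical principle from the Chevalley formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of the main theorems of Huang and Li on equivariant
quantum Schubert calculus: the $\Z^2$-filtration and the quantum to classical
principle for $G/B$ in every Lie type, and the Pieri rule for every partial
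flag variety of type $A$. Apart from the ring axioms, the only input is the
equivariant quantum Chevalley formula.
\end{abstract}

\maketitle

\section{Introduction}

In the cohomology of a complex Grassmannian, the Pieri rule expands the product
of a special Schubert class with an arbitrary one. The same question makes
sense for the variety $F\ell_{n_1,\dots,n_k;N}$ of flags of subspaces of
dimensions $n_1<\dots<n_k$ in $\mathbb C^N$, whose special classes are indexed
by the cycles
\[
 c[n_i,p]=s_{n_i-p+1}\cdots s_{n_i-1}s_{n_i}.
\]
It was answered by Lascoux--Sch\"utzenberger and Sottile \cite{So} in ordinary
cohomology, by Robinson \cite{Ro} in equivariant cohomology, and by
Ciocan-Fontanine \cite{CF} (see also Buch \cite{Bu}) in quantum cohomology.
Huang and Li \cite[Theorem 3.10]{HL} proved the following common extension.
Its notation is recalled in section \ref{sec:rule}.

\medskip
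\noindent\textbf{Theorem \ref{thm:pieri}.} {\itshape For $1\le i\le k$,
$1\le p\le n_i$ and $u\in W^P$, the following holds in
$QH_T^*(F\ell_{n_1,\dots,n_k;N})$:
\[
 \sigma^{c[n_i,p]}\star\sigma^u=\sum_{\bd\in\Pie_{i,p}(u)}\sum_{j=0}^{p-d_i}
 \sum_w\xi^{n_i-d_i-j,\,p-d_i-j}(\mu_{w\phi_\bd,u\tau_\bd,n_i-d_i})\,
 \sigma^wq^\bd .
\]
Here $w$ runs through the elements of $\Per(\bd)$ with
$w\phi_\bd\in S_{n_i-d_i,j}(u\tau_\bd)$.}
\medskip

They derive it from a quantum to classical principle (Theorem \ref{thm:qtoc}
below), which in turn comes from a structural result valid in all Lie types.
Both extend work of Leung and Li \cite{LL1,LL2}.

\medskip
\noindent\textbf{Theorem \ref{thm:filt}} (short form)\textbf{.} {\itshape If
$P/B\cong\mathbb P^1$, then $QH_T^*(G/B)$ is a $\Z^2$-filtered algebra. Once
the quantum parameter of the fiber is inverted, its associated graded algebra
is $QH^*(P/B)\otimes QH_T^*(G/P)$.}
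\medskip

The proofs in \cite{HL} use the positivity of equivariant Gromov--Witten
invariants, an equivariant Peterson--Woodward comparison formula extracted from
the homology of the affine Grassmannian \cite{LS}, Robinson's rule, and a
sequence of degree reductions. Huang and Li ask in their introduction for a
simpler argument resting on Mihalcea's Chevalley formula \cite{Mi}. We give one
for all three theorems, and it uses none of those four ingredients.

For the filtration, an involution on the terms of the Chevalley formula
identifies the leading parts of the divisor operators, and commutativity does
the rest. For the Pieri rule, we write Schubert classes as words and collect
the right-hand sides, for all $p$, into one operator
\[
 \Pi=\sum_\kappa q_\kappa F_\kappa\,C\,E_\kappa .
\]
Here $C$ is the classical part, while $E_\kappa$ and $F_\kappa$ change a few
letters. We show that $\Pi$ commutes with the left Weyl group action and with
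the rotation of words. These symmetries force it to be a quantum multiplication.

The closest earlier argument is that of Fan, Guo, Li and Xiong \cite{FGLX}, who
prove a Pieri rule in the more general setting of equivariant quantum
$K$-theory. The strategy of determining multiplication by a Chern polynomial
through finite and affine left operators appears there. Their affine operator
comes from the $K$-theoretic Peterson isomorphism, their recursions rest on a
two-column identity proved by a classification of cases in an appendix, and
they reach partial flags through Kato's homomorphism and Seidel products. In
our proof the factorization of $\Pi$ reduces the local identity to a
computation on $\mathbb P^1$, the affine symmetry is proved along the way, and
partial flags are treated directly. For complete flags there are two further
proofs of related rules. Samuel \cite{Sa} argues by induction from the Monk
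formula, with termwise cancellations in the quantum Bruhat graph. Naito, Nguyen
and Sagaki \cite{NNS} work in $K$-theory, starting from the non-equivariant
rule and the Chevalley formula for semi-infinite flags. For Grassmannians, see
\cite{GK,BEMT}.

Several of our tools are well known. Generation by divisors after localization
is a form of Mihalcea's characterization \cite{Mi}; see also \cite{BCMP}. The
left action on quantum cohomology is developed in \cite{MNS}. The rotation is
the Seidel symmetry of \cite{Po,CMP}, and the connectivity argument in section
\ref{sec:end} is a type $A$ version of \cite[Lemma 6.12]{LNSSS}. Weights that
are products of linear factors occur in \cite{GK,Sa,FGLX}. We prove what we
need of each.

Section 2 treats the filtration and the quantum to classical principle.
Section 3 treats the Pieri rule, and depends only on section \ref{sec:prelim}.

\section{The filtration on $QH_T^*(G/B)$ and the quantum to classical principle}

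\subsection{Preliminaries}\label{sec:prelim}
Let $G\supset P\supset B\supset T$ be a complex simple adjoint group, a
parabolic subgroup, a Borel subgroup and a maximal torus. We write $R^+$ for
the positive roots, $2\rho$ for their sum, $\Delta=\{\alpha_i\}$ for the simple
roots, $\chi_i$ for the fundamental weights, $Q^\vee$ for the coroot lattice
and $W$ for the Weyl group. A subscript $P$ refers to the Levi subgroup of $P$.
Let $\bar w\in W^P$ be the shortest element of $wW_P$, and let $\bar\lambda$ be
the class of $\lambda\in Q^\vee$ modulo $Q^\vee_P$.

Put $S=\Z[\alpha_1,\dots,\alpha_n]$. Then $QH_T^*(G/P)$ is a commutative,
associative, graded $S[\mathbf q]$-algebra with basis $\{\sigma^w\}_{w\in W^P}$
and unit $\sigma^{\rm id}$. We grade it by $\deg\alpha_i=1$,
$\deg\sigma^w=\ell(w)$ and
$\deg q_{\bar\lambda}=\langle2\rho-2\rho_P,\lambda\rangle$; each quantum
variable has degree at least $2$. The coefficient of $\sigma^wq_{\bar\lambda}$
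in $\sigma^u\star\sigma^v$ is denoted by $N_{u,v}^{w,\bar\lambda}$.

For $v\in W$ and $\gamma\in R^+\setminus R_P^+$, set
\[
 M_P(v,\gamma)=\begin{cases}\sigma^{\overline{vs_\gamma}}&\text{if }v\gamma>0,\\
 \sigma^{\overline{vs_\gamma}}\,q_{\overline{\gamma^\vee}}&\text{if }v\gamma<0,
 \end{cases}
 \qquad \delta_P(v,\gamma)=\deg M_P(v,\gamma)-\ell(\bar v)-1 .
\]

\begin{prop}[Chevalley formula \cite{Mi}]\label{prop:chev}
For $\alpha_i\notin\Delta_P$ and $v\in W^P$,
\[
 \sigma^{s_i}\star\sigma^v=(\chi_i-v\chi_i)\sigma^v+
 \sum_{\gamma\in R^+\setminus R_P^+,\ \delta_P(v,\gamma)=0}
 \langle\chi_i,\gamma^\vee\rangle M_P(v,\gamma).
\]
\end{prop}

We have merged the usual classical and quantum sums, using that
$\ell(\overline{vs_\gamma})>\ell(v)$ exactly when $v\gamma>0$. The sign
convention for the equivariant parameters is that of \cite{HL}.

\begin{lemma}\label{lem:cyclic}
Let $H=\sum_{\alpha_i\notin\Delta_P}\sigma^{s_i}$. The quantum powers $H^j$,
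$0\le j<|W^P|$, form a basis of $QH_T^*(G/P)$ over the fraction field of
$S[\mathbf q]$.
\end{lemma}

\begin{proof}
It suffices to show that their determinant in the Schubert basis is nonzero at
$\mathbf q=0$. There, multiplication by $H$ is triangular with diagonal entries
$\chi-v\chi$, where $\chi=\sum_{\alpha_i\notin\Delta_P}\chi_i$. These are
distinct, because $\chi$ has stabilizer $W_P$. So no nonzero polynomial over
$S$ of degree less than $|W^P|$ vanishes at $H$.
\end{proof}

\subsection{Main results}
In the rest of section 2 we fix $\beta\in\Delta$ and take $\Delta_P=\{\beta\}$.
Put $s=s_\beta$ and
\[
 \eps(w)=\ell(w)-\ell(\bar w)\in\{0,1\},\qquad
 e(w,\lambda)=\eps(w)+\langle\beta,\lambda\rangle .
\]
(In \cite{HL}, $\eps$ is called $\operatorname{sgn}_\beta$.) Define an
$S$-linear map
\[
 \Theta:QH_T^*(G/B)[q_{\beta^\vee}^{-1}]\longrightarrow
 A:=QH_T^*(G/P)[x^{\pm1}],\qquad
 \sigma^wq_\lambda\longmapsto\sigma^{\bar w}q_{\bar\lambda}\,x^{e(w,\lambda)} .
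\]
Since $\langle\beta,\beta^\vee\rangle=2$, it is a bijection between the
monomial $S$-bases. Since $2\rho_P=\beta$, it preserves degrees when
$\deg x=1$. Also $\Theta(q_\lambda a)=\Theta(q_\lambda)\Theta(a)$ for all $a$.
Both theorems of Huang and Li will be read off from the next statement.

\begin{thm}\label{thm:lead}
For all $u,v\in W$,
\[
 \Theta(\sigma^u\star\sigma^v)=(\sigma^{\bar u}\star\sigma^{\bar v})\,
 x^{\eps(u)+\eps(v)}+(\text{terms with lower powers of }x).
\]
Equivalently, $N_{u,v}^{w,\lambda}$ vanishes if $e(w,\lambda)>\eps(u)+\eps(v)$,
and equals the coefficient $N_{\bar u,\bar v}^{\bar w,\bar\lambda}$ of $G/P$ if
$e(w,\lambda)=\eps(u)+\eps(v)$.
\end{thm}

Give a $\Z$-basis element $\sigma^w\alpha^Jq_\lambda$ of degree $d$ the
bidegree $(e,d-e)$, where $e=e(w,\lambda)$. Let
$\mathcal F_{\mathbf a}\subset QH_T^*(G/B)$ be spanned by the basis elements
whose bidegree is lexicographically at most $\mathbf a$, and let
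$Gr=\bigoplus Gr_{\mathbf a}$ be the associated graded group. The restriction
$\psi_\beta$ of $\Theta^{-1}$ to $QH_T^*(G/P)$ is the Peterson--Woodward
lifting: it sends $\sigma^wq_{\bar\lambda}$ to $\sigma^wq_\lambda$ or to
$\sigma^{ws}q_\lambda$, according as $\bar\lambda$ has a representative
$\lambda$ with $\langle\beta,\lambda\rangle=0$ or $-1$.

\begin{thm}[{\cite[Theorem 2.5, Remark 2.6]{HL}}]\label{thm:filt}
We have $\mathcal F_{\mathbf a}\star\mathcal F_{\mathbf b}\subset
\mathcal F_{\mathbf a+\mathbf b}$. There are isomorphisms, of rings and of
$S$-algebras respectively,
\[
 QH^*(\mathbb P^1)=\Z[x,t]/(x^2-t)\cong\bigoplus_jGr_{(j,0)},\qquad
 QH_T^*(G/P)\cong\bigoplus_jGr_{(0,j)} .
\]
The first is induced by $x\mapsto\sigma^s$, $t\mapsto q_{\beta^\vee}$, and the
second by $\psi_\beta$. After inverting $q_{\beta^\vee}$, they identify $Gr$
with $QH^*(\mathbb P^1)[t^{-1}]\otimes_\Z QH_T^*(G/P)$ as a $\Z^2$-graded ring.
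\end{thm}

\begin{thm}[{\cite[Theorem 2.7]{HL}}]\label{thm:qtoc}
Let $u,v,w\in W$ and $\lambda\in Q^\vee$. For every choice of $\beta$:
\begin{enumerate}
\item $N_{u,v}^{w,\lambda}=0$ unless $e(w,\lambda)\le\eps(u)+\eps(v)$;
\item if $e(w,\lambda)=\eps(u)+\eps(v)=2$, then
\[
 N_{u,v}^{w,\lambda}=N_{us,vs}^{w,\lambda-\beta^\vee}=
 \begin{cases}N_{u,vs}^{ws,\lambda-\beta^\vee}&\text{if }\eps(w)=0,\\[2pt]
 N_{u,vs}^{ws,\lambda}&\text{if }\eps(w)=1.\end{cases}
\]
\end{enumerate}
\end{thm}

\subsection{Proofs of the theorems}

\subsubsection{Proof of Theorem \ref{thm:lead} for $u=s_i$}
We first recall why
$\ell(s_\gamma)\le\langle2\rho,\gamma^\vee\rangle-1$ for $\gamma\in R^+$ (cf.\
\cite{BFP}). The positive roots that $s_\gamma$ keeps positive are permuted by
$s_\gamma$, so their sum pairs to $0$ with $\gamma^\vee$. Each of the other
$\ell(s_\gamma)$ positive roots pairs to at least $1$, and $\gamma$ pairs to
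$2$. It follows that $\delta_B(v,\gamma)\ge0$ for all $v$ and $\gamma$.

For $\gamma\in R^+\setminus\{\beta\}$, define the integer $g$ by
\[
 \Theta(M_B(v,\gamma))=M_P(v,\gamma)\,x^{\eps(v)+g}.
\]
Comparing degrees gives $\delta_B=\delta_P+g$. Now apply the involution
$(v,\gamma)\mapsto(vs,s\gamma)$. It fixes $v\gamma$, and so replaces
$M_B=\sigma^wq_\lambda$ by $\sigma^{ws}q_{s\lambda}$. Hence it fixes $M_P$ and
$\delta_P$. It changes the sign of $g$, because
$e(ws,s\lambda)=1-e(w,\lambda)$ and $\eps(vs)=1-\eps(v)$. Thus both
$\delta_P+g$ and $\delta_P-g$ are nonnegative, and therefore
\begin{equation}\label{eq:g}
 \delta_B=0\ \Longrightarrow\ g\le0,\qquad\qquad
 \delta_B=g=0\iff\delta_P=0 .
\end{equation}

Apply $\Theta$ to the Chevalley formula for $\sigma^{s_i}\star\sigma^v$. By
\eqref{eq:g}, only the term $\gamma=\beta$ can involve a power of $x$ above
$x^{\eps(v)}$. If $\alpha_i=\beta$, that term is
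$\sigma^{\bar v}x^{\eps(v)+1}$, as required. If $\alpha_i\ne\beta$, that term
is zero, and by \eqref{eq:g} the coefficient of $x^{\eps(v)}$ is
\[
 (\chi_i-v\chi_i)\sigma^{\bar v}+\sum_{\gamma\ne\beta,\ \delta_P(v,\gamma)=0}
 \langle\chi_i,\gamma^\vee\rangle M_P(v,\gamma).
\]
As $s\chi_i=\chi_i$, the involution lets us replace $v$ by $\bar v$ here. The
result is the Chevalley formula for $\sigma^{s_i}\star\sigma^{\bar v}$ on
$G/P$. \qed

\subsubsection{Proof of Theorem \ref{thm:lead} in general}
Let $X_u$ be the operator on $A$ that corresponds under $\Theta$ to
multiplication by $\sigma^u$. It is linear over $S$ and over the monomials
$\Theta(q_\lambda)$. As $W$ is finite, it is a finite sum of operators with the
same linearity, each shifting the exponent of $x$ by a fixed amount. Let $Y_u$
be the nonzero summand with the largest shift.

The $X_u$ commute with each other, and hence so do the $Y_u$. We have just
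shown that $Y_s$ is multiplication by $x$, and that $Y_{s_i}$ is multiplication
by $\sigma^{s_i}$ for $\alpha_i\neq\beta$. So every $Y_u$ is linear over
$S[\mathbf q][x^{\pm1}]$ and commutes with multiplication by $H$. Since $A$ is
free over this ring, Lemma \ref{lem:cyclic} shows that $Y_u$ is multiplication
by $Y_u(1)$. In particular $Y_u(1)\ne0$. But $Y_u(1)$ is an $x$-homogeneous
component of $X_u(1)=\sigma^{\bar u}x^{\eps(u)}$, so the two are equal. \qed

\subsubsection{Proof of Theorems \ref{thm:filt} and \ref{thm:qtoc}}
Under $\Theta$, the bidegree records the exponent of $x$ and the degree in
$QH_T^*(G/P)$. Theorem \ref{thm:lead} therefore says that the filtration is
multiplicative and that $\Theta$ embeds $Gr$ in $A$ as a bigraded subalgebra.
The image becomes all of $A$ when $q_{\beta^\vee}$ is inverted.

Before inversion, the image already contains $QH_T^*(G/P)[x]$. Indeed, let
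$\bar\lambda$ be effective and let $c$ be the coefficient of $\beta^\vee$ in
$\lambda$. Then $e(w,\lambda)\le1+2c$, so $e(w,\lambda)\ge0$ forces $c\ge0$.
Thus $\bigoplus_jGr_{(0,j)}$ maps onto $QH_T^*(G/P)$. The basis elements of
bidegree $(j,0)$ are $q_{\beta^\vee}^c$ and $\sigma^sq_{\beta^\vee}^c$ with
$c\ge0$, so $\bigoplus_jGr_{(j,0)}$ maps onto $\Z[x]$. This proves Theorem
\ref{thm:filt}.

Part (1) of Theorem \ref{thm:qtoc} is contained in Theorem \ref{thm:lead}. Each
coefficient in part (2) falls under the equality case of that theorem, and so
equals $N_{\bar u,\bar v}^{\bar w,\bar\lambda}$. \qed

\section{The equivariant quantum Pieri rule for $F\ell_{n_1,\dots,n_k;N}$}

From now on $G/P=F\ell_{n_1,\dots,n_k;N}$, with $N=n+1$ and
$0=n_0<n_1<\dots<n_{k+1}=N$. The set $W^P$ consists of the permutations in
$S_N$ that increase on each block $(n_{c-1},n_c]$. We write
$\alpha_a=t_a-t_{a+1}$. The quantum variables $q_1,\dots,q_k$ have degrees
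$\deg q_c=n_{c+1}-n_{c-1}$.

\subsection{Statement of the rule}\label{sec:rule}
The next three definitions give the notation of \cite[section 3.1]{HL}.

\begin{defn}\label{def:S}
Let $u\in S_N$. Call a cycle $\zeta=(a_0\,a_p\cdots a_1)$, $p\geq1$, an
\emph{$r$-special cycle of degree $p$} for $u$ if $a_1,\dots,a_p\le r<a_0$ and
$u(a_0)>u(a_1)>\dots>u(a_p)$. The set $S_{r,j}(u)$ consists of the products
$w=u\zeta_1\zeta_2\cdots$ with pairwise disjoint such cycles, of total degree
$j$, for which $\ell(w)=\ell(u)+j$ and
$\ell(u\zeta_\nu)=\ell(u)+\deg\zeta_\nu$ for every $\nu$. For such $w$, the
partition $\mu=\mu_{w,u,r}$ is defined by
\[
 \{u(a):a\le r,\ w(a)=u(a)\}=\{\mu_1+r-j>\dots>\mu_{r-j}+1\}.
\]
\end{defn}

\begin{defn}\label{def:xi}
Let $\mu=(\mu_1,\dots,\mu_r)$ be a partition with $\mu_1\le N-r$. Let
$s_{i_1}\cdots s_{i_L}$ be a reduced expression of the shortest permutation
that maps $\{1,\dots,r\}$ onto $\{\mu_1+r,\dots,\mu_r+1\}$, and put
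$\gamma_j=s_{i_1}\cdots s_{i_{j-1}}(\alpha_{i_j})$. For $0\le p\le r$ set
$\xi^{r,p}(\mu)=\sum\gamma_{j_1}\cdots\gamma_{j_p}$, summed over all
$j_1<\dots<j_p$ with $(i_{j_1},\dots,i_{j_p})=(r-p+1,\dots,r)$.
\end{defn}

This is Billey's expression \cite{Bi} for the restriction of $\sigma^{c[r,p]}$
to the fixed point $\mu$. Put $[z]_r=(z-t_1)\cdots(z-t_r)$. Then
$s_a[z]_r=[z]_r+\delta_{ar}\alpha_a[z]_{r-1}$. Applying $s_{i_L},\dots,s_{i_1}$
to $[z]_r$ one after another, we get
\begin{equation}\label{eq:xi}
 \prod_{a\in\{\mu_1+r,\dots,\mu_r+1\}}(z-t_a)
 =\sum_{p=0}^r\xi^{r,p}(\mu)\,[z]_{r-p}.
\end{equation}

\begin{defn}\label{def:pie}
Given $m\ge0$ and $1\le h_1<\dots<h_m\le i\le l_m<\dots<l_1\le k$, define
$\bd=(d_1,\dots,d_k)$ by $d_c=\#\{j:h_j\le c\le l_j\}$; thus $d_i=m$. The set
$\Pie_{i,p}(u)$ consists of those $\bd$ for which $m\le p$ and
\begin{equation}\label{eq:star}
 u(n_{h_j})>u(a)\quad\text{for all $j$ and all }n_{h_j}<a\le n_{l_j+1}.
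\end{equation}
The set $\Per(\bd)$ consists of the $w\in W^P$ with
\[
 w(n_{h_j-1}+1)<w(a)\quad\text{for all $j$ and all }
 n_{h_j-1}+1<a\le n_{l_j}+1 .
\]
The permutations $\tau_\bd,\phi_\bd$ satisfy $\tau_\bd(n_{l_j+1}-j+1)=n_{h_j}$
and $\phi_\bd(n_{l_j}-j+1)=n_{h_j-1}+1$ for $1\le j\le m$, and each is
increasing on its remaining arguments.
\end{defn}

\begin{thm}[{\cite[Theorem 3.10]{HL}}]\label{thm:pieri}
For $1\le i\le k$, $1\le p\le n_i$ and $u\in W^P$,
\[
 \sigma^{c[n_i,p]}\star\sigma^u=\sum_{\bd\in\Pie_{i,p}(u)}\sum_{j=0}^{p-d_i}
 \sum_w\xi^{n_i-d_i-j,\,p-d_i-j}(\mu_{w\phi_\bd,u\tau_\bd,n_i-d_i})\,
 \sigma^wq_1^{d_1}\cdots q_k^{d_k},
\]
where $w$ runs through the elements of $\Per(\bd)$ with
$w\phi_\bd\in S_{n_i-d_i,j}(u\tau_\bd)$.
\end{thm}

\subsection{Proof of the rule}

\subsubsection{The right-hand side as an operator}
Let $K=\mathbb Q(t_1,\dots,t_N,q_1,\dots,q_k,z)$. For $L\le N$, let $V_L$ be
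the $K$-vector space whose basis is the set of all words of length $L$ in the
letters $1,\dots,k+1$. Positions in a word are called \emph{sites}. For a word
$f$, let $\pi(f)$ be the permutation that lists the sites of the $1$'s in
increasing order, then those of the $2$'s, and so on. Its length is the number
$\inv(f)$ of inversions of $f$.

Let $V\subset V_N$ be spanned by the words in which each letter $c$ occurs
$n_c-n_{c-1}$ times. We identify $V$ with
$QH_T^*(G/P)\otimes_{S[\mathbf q]}K$ by $f=\sigma^{\pi(f)}$. The unit
$\mathbf 1$ is the weakly increasing word.

Fix $i$. Letters $\le i$ are \emph{small} and are denoted by $h,h',h_j$. The
other letters are \emph{large} and are denoted by $b,b',b_j$. Suppose that $h$
stands to the left of $b$ in a word. Exchanging these two letters raises $\inv$
by
\begin{equation}\label{eq:swap}
 1+\sum_{c\text{ between them}}\omega(c),\qquad
 \omega(c)=\begin{cases}2&\text{if }h<c<b,\\ 1&\text{if }c=h\text{ or }c=b,\\
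 0&\text{otherwise.}\end{cases}
\end{equation}
Call the exchange \emph{tight} if this number is $1$, that is, if no letter of
the interval $[h,b]$ stands between the two.

A \emph{chain} in $f$ is a set of at least two sites, of which the last carries
a large letter and the others carry small letters. To \emph{carry out} a chain
is to exchange its large letter with each of its small letters in turn, from
right to left. This moves the large letter to the first site of the chain and
each small letter to the next site. A \emph{diagram} on $f$ is a set of
disjoint chains. Carrying them out in any order produces the same word $g$, the
\emph{output}. If $j$ exchanges are made, then $\inv(g)\ge\inv(f)+j$. The
diagram is \emph{tight} if equality holds, or equivalently if every exchange is
tight; this does not depend on the order. Its \emph{weight} is $\prod(z-t_a)$,
over the sites $a$ that carry a small letter and lie on no chain.

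Define $K$-linear operators on each $V_L$ as follows, where $I=[h,b]$.
\begin{itemize}
\item $Cf$ is the sum of $(\text{weight})\cdot(\text{output})$ over the tight
diagrams on $f$.
\item If the last letter of $f$ that belongs to $I$ is $h$, then $E_I$ changes
it to $b$. In all other cases $E_If=0$.
\item If the first letter of $f$ that belongs to $I$ is $b$, then $F_I$ changes
it to $h$. In all other cases $F_If=0$.
\end{itemize}
A \emph{nest} $\kappa$ is a possibly empty sequence of intervals
$I_j=[h_j,b_j]$ with $h_1<\dots<h_m\le i<b_m<\dots<b_1$. Put
$q_{[h,b]}=q_h\cdots q_{b-1}$ and
\[
 E_\kappa=E_{I_1}\cdots E_{I_m},\quad F_\kappa=F_{I_m}\cdots F_{I_1},\quad
 q_\kappa=\prod_jq_{I_j},\qquad
 \Pi=\Pi_i=\sum_\kappa q_\kappa F_\kappa CE_\kappa .
\]
The operator $\Pi$ preserves the multiplicity of each letter, so it acts on $V$.

\begin{lemma}\label{lem:dict}
Expand $\Pi\sigma^u$ in the polynomials $[z]_0,[z]_1,\dots$. The coefficient of
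$[z]_{n_i-p}$ is the right-hand side of Theorem \ref{thm:pieri}. Moreover,
\begin{equation}\label{eq:unit}
 \Pi\mathbf 1=\sum_{p=0}^{n_i}[z]_{n_i-p}\,\sigma^{c[n_i,p]},
 \qquad\text{where }c[n_i,0]={\rm id}.
\end{equation}
\end{lemma}

\begin{proof}
Let $f$ be any word of length $N$ with $r$ small letters, and let $v=\pi(f)$.
An $r$-special cycle $(a_0\,a_p\cdots a_1)$ for $v$ is the same thing as a
chain $\{v(a_p)<\dots<v(a_0)\}$ in $f$. So diagrams with $j$ exchanges
correspond to the products $v'=v\zeta_1\zeta_2\cdots$ with disjoint $r$-special
cycles of total degree $j$. The permutation $v'$ is obtained from $\pi(g)$,
where $g$ is the output, by reordering the sites of each letter. Hence
\[
 \ell(v')\ge\inv(g)\ge\ell(v)+j ,
\]
and $v'\in S_{r,j}(v)$ implies that the diagram is tight. Conversely, a tight
exchange moves no letter past an equal one. So a tight diagram has $v'=\pi(g)$
and $\ell(v')=\ell(v)+j$. Each of its chains is tight by itself, since it can
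be carried out first. Thus $g\mapsto\pi(g)$ matches the tight diagrams having
$j$ exchanges with the elements $v'$ of $S_{r,j}(v)$. The weight is the left
side of \eqref{eq:xi} for the partition $\mu_{v',v,r}$, which has $r-j$ parts.

Nests correspond to the sequences $\bd$ of Definition \ref{def:pie} by
$b_j=l_j+1$, and then $q_\kappa=q^\bd$. Let $u=\pi(f)$ and $w=\pi(g)$ for words
$f,g\in V$. The factors of $E_\kappa$ that act before $E_{I_j}$ only alter
letters within the interior of $I_j$. So $E_\kappa f\ne0$ exactly when, for
each $j$, the last letter of $f$ in $I_j$ is $h_j$. This is \eqref{eq:star}. In
that case $\pi(E_\kappa f)$ arises from $u$ by moving, for each $j$, the last
entry of block $h_j$ to the end of block $b_j$. Its new position is
$n_{b_j}-j+1$, so $\pi(E_\kappa f)=u\tau_\bd$.

In the same way, $g=F_\kappa g'$ for some word $g'$ exactly when, for each $j$,
the first letter of $g$ in $I_j$ is $h_j$. This says $w\in\Per(\bd)$. The word
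$g'$ is then unique, and $\pi(g')$ arises from $w$ by moving the first entry of
block $h_j$ to the start of block $b_j$. Its new position is $n_{l_j}-j+1$, so
$\pi(g')=w\phi_\bd$. The first assertion now follows from \eqref{eq:xi}. The
bounds $d_i\le p$ and $j\le p-d_i$ appear because a weight of degree
$n_i-d_i-j$ does not involve $[z]_{n_i-p}$ when $d_i+j>p$.

Finally, $E_I\mathbf 1=0$ for every $I$. A tight chain in $\mathbf 1$ consists
of consecutive sites, so it is $\{n_i-p+1,\dots,n_i+1\}$ for some $p$. No two
of these are disjoint, and \eqref{eq:unit} follows.
\end{proof}

\begin{example}
For $F\ell_{2,4;7}$ and $i=2$, the permutation $u=[3715246]$ has the word
$2313231$. The operator $E_{[1,3]}$ gives $2313233$. The chain $\{1,2\}$ then
gives $3213233$ with weight $(z-t_3)(z-t_5)$, and $F_{[1,3]}$ gives $1213233$.
The coefficient of $[z]_1$ in the weight is $t_1+t_2-t_3-t_5$. This is the term
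$(\alpha_1+2\alpha_2+\alpha_3+\alpha_4)q_1q_2\sigma^{[1325467]}$ of
$\sigma^{c[4,3]}\star\sigma^u$ in \cite[Example 3.9]{HL}.
\end{example}

By Lemma \ref{lem:dict}, it remains to prove that $\Pi$ acts on $V$ as quantum
multiplication by $\Pi\mathbf 1$. We begin with one coefficient of $\Pi$.

\begin{lemma}\label{lem:div}
The coefficient $D_i$ of $z^{n_i-1}$ in $\Pi_i$ acts on $V$ as quantum
multiplication by $\sigma^{s_{n_i}}-(t_1+\dots+t_{n_i})$.
\end{lemma}

\begin{proof}
By the definition of $\Pi_i$,
\[
 D_if=-\Big(\sum_{a:\,f(a)\le i}t_a\Big)f
 +\sum(\text{results of one tight exchange in }f)+\sum_Iq_IF_IE_If .
\]
Compare this with Proposition \ref{prop:chev} for $\sigma^{s_{n_i}}\star f$.
The diagonal coefficient there is $t_1+\dots+t_{n_i}-\sum_{f(a)\le i}t_a$. The
roots with $\langle\chi_{n_i},\gamma^\vee\rangle\ne0$ have pairing $1$ and
correspond to the exchanges of a small letter $h$ with a large letter $b$. If
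$h$ is on the left, then $\delta_P=0$ says that the exchange is tight. If $b$
is on the left, then $\delta_P=0$ says that \eqref{eq:swap} equals
$\deg q_{[h,b]}-1$. But $\deg q_{[h,b]}$ is the sum of $\omega$ over all
letters of $f$. So the condition is that our $b$ and $h$ are the first and last
letters of $f$ in $I=[h,b]$. These are the terms $q_IF_IE_If$.
\end{proof}

\subsubsection{Removing one letter}
An operator $X$ on $V_L$ has \emph{blocks} $X_{c'c}$, which are the operators
on $V_{L-1}$ defined by $X(fc)=\sum_{c'}(X_{c'c}f)\,c'$.

\begin{lemma}\label{lem:rec}
The blocks of $C$ on $V_L$ vanish, except for
\[
 C_{hh}=(z-t_L)\,C,\qquad C_{bb}=C,\qquad C_{hb}=CE_{[h,b]}.
\]
\end{lemma}

\begin{proof}
The diagrams in which site $L$ lies on no chain give the first two blocks. In
any other diagram the word is $fb$, and $L$ ends a chain. Let $a$ be the
previous site of that chain, let $h=f(a)$, and carry out that chain first. The
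first exchange gives $f'h$, where $f'$ is $f$ with $b$ written at site $a$. It
is tight exactly when $a$ is the site of the last letter of $f$ in $[h,b]$, and
then $f'=E_{[h,b]}f$. The remaining exchanges carry out a diagram on $f'$ of
the same weight. For given $a$, each diagram on $f'$ arises exactly once,
because the large letter at $a$ either ends a chain or lies on none.
\end{proof}

To remove the first letter instead, we use a mirror symmetry. For $X$ on $V_L$,
obtain $X^\dagger$ by transposing the matrix of $X$, reading all words
backwards, and reversing the order of $t_1,\dots,t_L$. Then
$(XY)^\dagger=Y^\dagger X^\dagger$, and $\dagger$ interchanges $E_I$ and $F_I$.
A diagram from $f$ to $g$, read backwards, is a diagram from the reverse of $g$
to the reverse of $f$, with the same gain in inversions. Hence $C^\dagger=C$
and $\Pi^\dagger=\Pi$. Let a superscript $+$ denote the substitution
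$t_1\mapsto t_2\mapsto\dots\mapsto t_L\mapsto t_1$. Reversing
$t_1,\dots,t_{L-1}$ and then applying $+$ reverses $t_1,\dots,t_L$. So whenever
$X^\dagger=X$,
\begin{equation}\label{eq:first}
 X(cf)=\sum_{c'}c'\,\big((X_{cc'})^{\dagger+}f\big).
\end{equation}

\subsubsection{Two symmetries}
Let $\partial_a$ exchange the letters at sites $a,a+1$ of a word $f$ if
$f(a)>f(a+1)$, and let it kill $f$ otherwise. Put $y_c=q_c\cdots q_k$, so that
$y_{k+1}=1$ and $q_{[h,b]}=y_h/y_b$. Define additive maps $\hat s_a$ on $V_L$
(for $a<L$) and $\Omega$ on $V$ by
\[
 \hat s_a(\varphi f)=s_a(\varphi)\,(f-\alpha_a\partial_af),\qquad
 \Omega(\varphi\cdot fc)=\varphi^+y_c\cdot cf\qquad(\varphi\in K).
\]
Here $s_a$ interchanges $t_a$ and $t_{a+1}$. These maps are the left Weyl group
action and the Seidel rotation, but we use only the formulas.

\begin{prop}\label{prop:s}
The operator $\Pi$ commutes with every $\hat s_a$.
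\end{prop}

\begin{proof}
We show that each of $E_I$, $F_I$ and $C$ does. For $E_I$ it suffices to check
$E_I\partial_a=\partial_aE_I$. Let $c,c'$ be the letters at $a,a+1$. If they
are not both in $I$, then exchanging them does not affect the subword of
letters in $I$, and $E_I$ does not affect which of them is larger. If both are
in $I$ and so is a later letter, the two operators act independently on
different sites. In the remaining case both products vanish, since
$E_I\partial_a$ would need $c'<c=h$ and $\partial_aE_I$ would need $c>b$.
Reversing both the word and the alphabet gives the claim for $F_I$.

For $C$ we use induction on $L$. Let $L=2$. On words with two small or two
large letters, $C$ is a scalar symmetric in $t_1,t_2$. Otherwise
\[
 C(hb)=(z-t_1)\,hb+bh,\qquad C(bh)=(z-t_2)\,bh .
\]
Both $C\hat s_1$ and $\hat s_1C$ send $hb$ to $C(hb)$, and $bh$ to
$(z-t_1)(bh-\alpha_1hb)$.

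Let $L\ge3$. Then the pair $\{a,a+1\}$ misses the last site or the first. If it
misses the last, the blocks in Lemma \ref{lem:rec} commute with $\hat s_a$ by
induction. If it misses the first, use \eqref{eq:first}, in which the operators
on the sites $2,\dots,L$ are $(z-t_1)C^+$, $C^+$ and $F_{[h,b]}C^+$.
\end{proof}

\begin{prop}\label{prop:rot}
The operator $\Pi$ commutes with $\Omega$ on $V$.
\end{prop}

\begin{proof}
All identities below concern only the matrix entries of $\Pi$ between words of
$V$. By \eqref{eq:first}, we have to show that
\begin{equation}\label{eq:goal}
 y_{c'}\Pi_{c'c}=(y_c\Pi_{cc'})^\dagger .
\end{equation}
Write $c\notin\kappa$ if $c$ lies in no interval of $\kappa$, and let $\kappa'$
be $\kappa$ without $I_1$. Then
\[
 E_\kappa(fc)=\begin{cases}(E_\kappa f)\,c&\text{if }c\notin\kappa,\\
 (E_{\kappa'}f)\,b_1&\text{if }c=h_1,\\ 0&\text{otherwise.}\end{cases}
\]
When $F_\kappa$ produces a word of $V$, it does not alter the last site.
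Indeed, each letter $h_j$ that it creates is the first letter of that word in
$I_j$, and the word also contains $b_j$. Renaming $\kappa'$ as $\kappa$ in the
second case above, we obtain
\[
 \Pi_{c'c}=\sum_{\kappa\not\ni c}q_\kappa F_\kappa
 \Big(C_{c'c}+\sum_{b\notin\kappa}q_{[c,b]}F_{[c,b]}C_{c'b}\Big)E_\kappa ,
\]
where the inner sum is present only for small $c$.

Insert Lemma \ref{lem:rec}. We claim that only nests with $c'\notin\kappa$
contribute. This is clear for the diagonal blocks of $C$. The other blocks
produce $E_{[c',b]}E_\kappa$ with $c'$ small and $b\notin\kappa$. If
$c'\in I_1$, this product is zero: in a word produced by $E_\kappa$, every $c'$
has the letter $b_1\in[c',b]$ somewhere to its right. Therefore
\[
 y_{c'}\Pi_{c'c}=\sum_{\kappa\not\ni c,c'}q_\kappa F_\kappa Z^\kappa_{c'c}E_\kappa,
\]
where
\begin{gather*}
 Z^\kappa_{b'b}=\delta_{bb'}\,y_bC,\qquad Z^\kappa_{hb}=y_hCE_{[h,b]},\qquad
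 Z^\kappa_{bh}=y_hF_{[h,b]}C,\\
 Z^\kappa_{h'h}=\delta_{hh'}\,y_h(z-t_N)C
 +\sum_{b\notin\kappa}\frac{y_hy_{h'}}{y_b}F_{[h,b]}CE_{[h',b]} .
\end{gather*}
These formulas satisfy $(Z^\kappa_{cc'})^\dagger=Z^\kappa_{c'c}$, which gives
\eqref{eq:goal}.
\end{proof}

\subsubsection{Proof of Theorem \ref{thm:pieri}}\label{sec:end}
Let $D=D_1+\dots+D_k$. Taking coefficients of powers of $z$ in Propositions
\ref{prop:s} and \ref{prop:rot}, for each $i$, shows that $D$ commutes with
$\Omega$ and all $\hat s_a$. By Lemma \ref{lem:div}, $D$ is quantum
multiplication by $H$ minus a scalar. So by Lemma \ref{lem:cyclic} there are
unique $\varphi_j\in K$ with
\[
 \Pi\mathbf 1=\sum_{0\le j<|W^P|}\varphi_jD^j\mathbf 1 .
\]
Each $\hat s_a$ fixes $\mathbf 1$, and hence fixes $\Pi\mathbf 1$ and all
$D^j\mathbf 1$. By uniqueness, the $\varphi_j$ are symmetric in
$t_1,\dots,t_N$. Consequently $\Pi-\sum_j\varphi_jD^j$ commutes with $\Omega$
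and all $\hat s_a$. Its kernel $U\subset V$ contains $\mathbf 1$. If $U$
contains a word $f$, then it contains the rotations of $f$ and also
$\partial_af=(f-\hat s_af)/\alpha_a$.

These moves reach every word of $V$. Start from $\mathbf 1$ and take
$c=k,k-1,\dots,1$ in turn. At step $c$ the word has the form $f_<f_=f_>$, where
the three factors consist of the letters less than, equal to and greater than
$c$. Rotate it to $f_>f_<f_=$, and use the $\partial_a$ to reach $f_<f_>f_=$.
After the last step the word is weakly decreasing. Every other word has an
ascent, so it equals $\partial_af$ for some $a$ and some word $f$ with more
inversions. Hence $U=V$.

Thus $\Pi=\sum_j\varphi_jD^j$ is a quantum multiplication, and
$\Pi\sigma^u=(\Pi\mathbf 1)\star\sigma^u$. By Lemma \ref{lem:dict}, the
coefficient of $[z]_{n_i-p}$ in this identity is the theorem. \qed

\subsection{The case of complex Grassmannians}
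Let $k=1$ and $n_1=m$. The word of a partition $\nu$ has its $1$'s at the sites
$\nu_a+m+1-a$. Only adjacent letters admit a tight exchange. So a tight diagram
moves some of the $1$'s one step to the right, which adds a vertical strip to
$\nu$. If the strip has $j$ boxes and misses the rows $a_1<\dots<a_{m-j}$, the
unmoved $1$'s give the partition $\mu$ with $\mu_r=\nu_{a_r}-a_r+j+r$.

The only nonempty nest consists of $I=[1,2]$, so $\Pi=C+qF_ICE_I$. The operator
$E_I$ kills $\nu$ unless $\nu_1=N-m$, in which case it deletes the first row.
The operator $F_I$ sends $(\eta_1+1,\dots,\eta_{m-1}+1)$ to
$(\eta_1,\dots,\eta_{m-1},0)$ and kills the other partitions. With these
descriptions, Theorem \ref{thm:pieri} becomes the Grassmannian rule
\cite[Theorem 3.17]{HL}.

\end{document}
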